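# Unsourced random access without estimating the number of users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new finite-blocklength achievability bound for the Gaussian unsourced multiple-access channel with an unknown number of active users. The decoder uses neither this number, nor an estimate of it, nor its distribution. At three operating points of Ngo, Lancho, Durisi and Graell i Amat, the bound lowers the required energy per bit by about 0.55, 0.95 and 4.3 dB. At the last point it is within 0.7 dB of a converse valid for all codes. For large payloads and equal, polynomially small error targets, the bound attains the exact minimum energy per bit at every spectral efficiency, whereas the previous bound can lose up to 6 dB. In that regime we also determine the exact cost of not knowing the number of users.

## 1. The problem and previous results

Identify $n\ge2$ complex channel uses with $N=2n$ real dimensions. A random number $K$ of users choose independent uniform messages $w_i\in[M]$. After scaling, the receiver observes
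$$y=\sum_{i=1}^Kc_{w_i}+z,\qquad z\sim\mathcal N(0,I_N),\qquad \|c_j\|^2\le NP .$$
The energy per bit is $E_b/N_0=nP/\log_2M$. Let $W$ be the set of transmitted messages and $\hat W$ the decoded list. With $0/0=0$, the misdetection and false-alarm probabilities are
$$P_{\rm MD}=\mathbb E\frac{|W\setminus\hat W|}{|W|},\qquad P_{\rm FA}=\mathbb E\frac{|\hat W\setminus W|}{|\hat W|}.$$
As in [2], a code may use common randomness $U$. We write $c(S)=\sum_{j\in S}c_j$, and $Q$ for the standard Gaussian tail.

**Previous results.** Polyanskiy [1] gave a random-coding bound for known $K$. Ngo, Lancho, Durisi and Graell i Amat [2, Theorem 1], [3, Theorem 1] extended it to unknown $K$. Their decoder estimates $K$ from $y$, then minimizes $\|y-c(S)\|$ over lists whose size is within a chosen radius of the estimate. To my knowledge this is still the best general bound for the problem, and it is the benchmark used in the monograph [4]. The approach has been adapted to individual codebooks [5] and, with a MAP metric, to MIMO fading [6].

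At error targets $10^{-1}$, the bound of [2,3] lies 0.5–0.7 dB above Polyanskiy's. At $10^{-3}$ the gap is 3–4 dB, and [3] leaves open "whether this large gap is fundamental or pertains to the considered random-coding scheme only." We show that it is not fundamental.

## 2. Results

### The code

Fix $P'>0$ and $\alpha\in(0,1)$. Draw the codewords independently from $\mathcal N(0,P'I_N)$ conditioned on $\|c\|^2\le NP$. Let $\kappa=\mathbb P(\chi^2_N\le NP/P')$. The decoder outputs a random list $S\subseteq[M]$ with probability proportional to
$$w(S)=|S|!\,\Big(\frac\alpha M\Big)^{|S|}\,\|y-c(S)\|^{2-N}.\tag{1}$$
The codebook and the decoder's randomness form $U$. Like the decoders of [1,2], this one is not computationally efficient.

Let $\tau$ have Student's distribution with $N$ degrees of freedom. For $0\le q<1$ define
$$\psi_q(s)=(N-2)\operatorname{arsinh}\big(s\sqrt{q/N}\big),\qquad G(q,D)=\mathbb E\min\{1,e^{\psi_q(\tau)-D}\}.$$
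Lemma 3 bounds this one-dimensional integral in closed form. For $1\le t\le K$ put
$$F_t=(n-1)\ln(1+tP')-t\ln\frac M\alpha+\ln\frac{K!}{(K-t)!},\qquad \gamma_t=(K-t+1)\ln\frac1{1-\alpha},$$
$$p_t=\binom Kt\min\left\{\kappa^{-t}G\Big(\frac{tP'}{1+tP'},F_t-\gamma_t\Big),\ \kappa^{-K}G\Big(\frac{(K-t)P'}{1+KP'},F_t-F_K-\gamma_t\Big)\right\}.\tag{2}$$

**Theorem 1 (achievability).** Conditionally on each value of $K$, the code (1) satisfies the following bounds.

**(a)** $P_{\rm FA}\le\alpha$.

**(b)** For $K\ge1$ and every $t_0\ge0$,
$$P_{\rm MD}\le\frac1M\binom K2+\frac{t_0}K+\sum_{t_0<t\le K}\frac{t-t_0}K\,p_t .$$

**(c)** If $\nu=\alpha(K+1)<1$, then also
$$P_{\rm FA}\le\frac1M\binom K2+\frac1{1-\nu}\Big(\frac g{K+1}+\alpha\sum_{t=1}^Kp_t\Big),$$
where $g=\frac M\kappa\,G\big(\frac{P'}{1+P'},\,(n-1)\ln(1+P')+\ln\frac M\nu\big)$.

Averaging gives a bound for any distribution of $K$. Each $p_t$ tends to zero as $P'=P/2\to\infty$, so the only error floor is the message-collision term.

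For the parameters of [2], namely $n=19200$, $M=2^{128}$ and $K\sim\text{Poisson}(\lambda)$, the following values of $E_b/N_0$ suffice for $\max\{P_{\rm MD},P_{\rm FA}\}\le\epsilon$.

| $\lambda$ | $\epsilon$ | Bound of [2], $K$ unknown | Bound of [1], $K$ known | **Theorem 1, $K$ unknown** |
|---|---|---|---|---|
| 50 | $10^{-1}$ | 0.61 dB | 0.13 dB | **0.05 dB** |
| 300 | $10^{-1}$ | 2.95 dB | 2.29 dB | **2.00 dB** |
| 50 | $10^{-3}$ | about 5.0 dB | not plotted in [2] | **0.70 dB** |

The comparison values come from [2, Figs. 2 and 3], using the best plotted radius in the last row. Section 6 derives our values. I do not claim that Theorem 1 is smaller than the earlier bound for every finite choice of parameters.

**Theorem 2 (converse).** Let $K\sim\text{Poisson}(\lambda)$ and $b>1$. For an arbitrary code put $\omega=e^{-\lambda/M}(1-e^{-\lambda})$ and
$$\delta_0=\frac{b\lambda P_{\rm FA}}{\omega M},\qquad \delta_1=\frac1\omega\Big(P_{\rm MD}+\frac b{b-1}P_{\rm FA}\Big).$$
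If $\delta_0,\delta_1<1$, then $\sqrt{2nP}\ge Q^{-1}(\delta_0)+Q^{-1}(\delta_1)$.

In the last row of the table, $b=3$ gives $\sqrt{2nP}\ge13.199+2.807>16$. The true minimum energy per bit there is therefore **between 0 and 0.70 dB**.

For the asymptotic result, let $K\sim\text{Poisson}(\lambda)$ and consider sequences with
$$L=\ln M\to\infty,\qquad \lambda/L\to\infty,\qquad \ln\lambda=o(L),\qquad \lambda L/n\to R\in(0,\infty).\tag{3}$$
The targets are $P_{\rm MD}\le M^{-\mu}$ and $P_{\rm FA}\le M^{-\phi}$, with $0<\mu\le\phi<1$. Measure energy by $\mathcal E=nP/L=(E_b/N_0)/\ln2$.

**Theorem 3 (exact asymptotics).** Under (3):

**(i)** With $K$ unknown, the infimum of $\mathcal E$ over all codes meeting the targets converges to
$$\max\Big\{\big(\sqrt{1+\phi}+\sqrt\mu\big)^2,\ \frac{e^R-1}R\Big\}.$$
For $\phi=\mu$, Theorem 1 attains this limit. For $\phi>\mu$, a two-level version of (1) does.

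**(ii)** If the receiver knows $K$ and $\phi=\mu$, the limit is $\max\{(1+\sqrt\mu)^2,\ (e^R-1)/R\}$.

**(iii)** The bound of [2,3], with any choice of its parameters, meets the targets only if $\liminf\mathcal E\ge4$.

As $\mu,\phi,R\to0$ the optimum tends to 1, so the earlier bound loses a factor approaching 4, or 6 dB.

For equal targets, not knowing $K$ costs nothing when the second term in (i) dominates. It never costs more than $20\log_{10}\frac{\sqrt{1+\mu}+\sqrt\mu}{1+\sqrt\mu}$ dB. This expression equals 0.26 dB at the exponent defined by $2^{-128\mu}=10^{-3}$.

**Credit for ideas.** Decoding by sampling follows [7]. The size penalty in (1) is of the Benjamini–Hochberg type studied in [8]. Lemma 2 is the classical Pitman–Morgan identity. Genie-aided single-user converses for a related model appear in [6]. Thresholds like the first term in (i) are familiar from variable selection with nearly orthogonal designs [9], and the second term is the usual sum-capacity limit. The key new ingredient is the Newtonian kernel in (1), which controls all lists of false codewords at once, whatever interference remains.

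## 3. Proof of Theorem 1

**Lemma 1.** If $v$ is a rotation-invariant random vector in $\mathbb R^N$ and $u\neq0$, then $\mathbb E\|u-v\|^{2-N}\le\|u\|^{2-N}$.

*Proof.* By Newton's shell theorem, the mean of $\|u-v\|^{2-N}$ over the sphere $\|v\|=r$ is $\max\{\|u\|,r\}^{2-N}$. ∎

**Lemma 2.** Let $u\sim\mathcal N(0,\sigma_1^2I_N)$ and $v\sim\mathcal N(0,\sigma_2^2I_N)$ be independent, and let $q=\sigma_2^2/(\sigma_1^2+\sigma_2^2)$. Then
$$(N-2)\ln\frac{\|u+v\|}{\|u\|}\ \overset d=\ (n-1)\ln\frac1{1-q}+\psi_q(\tau).$$

*Proof.* Assume $q>0$. Rescale $u+v$ and $u$ to standard Gaussian vectors $g_1,g_2$. Their coordinates have correlation $\sqrt{1-q}$. The event $\ln(\|g_1\|/\|g_2\|)\ge h$ is
$$e^{-h}\|g_1\|^2-e^h\|g_2\|^2\ge0 .$$
After whitening, the quadratic form in each coordinate has trace $-2\sinh h$ and determinant $-q$. Its eigenvalues are therefore $\sqrt q\,e^{-s}$ and $-\sqrt q\,e^{s}$, where $\sqrt q\sinh s=\sinh h$.

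The event thus has probability $\mathbb P(Y\ge s)$, where $Y$ is half the logarithm of a ratio of independent $\chi_N^2$ variables. The density of $Y$ is proportional to $\cosh^{-N}$, so $\sqrt N\sinh Y\overset d=\tau$. Hence the probability is $\mathbb P(\tau\sqrt{q/N}\ge\sinh h)$. ∎

Let $Z=\sum_Sw(S)$ and $Z_j=\sum_{S\not\ni j}w(S)$. Throughout, condition on the messages.

**Part (a).** If $j\notin W$, then $c_j$ is independent of $y$ and the other codewords. For $S\not\ni j$, Lemma 1 gives
$$\mathbb E_{c_j}\,w(S\cup\{j\})\le\frac{\alpha(|S|+1)}M\,w(S).$$
Since $Z\ge Z_j$ and $Z_j$ does not involve $c_j$,
$$P_{\rm FA}=\sum_{j\notin W}\sum_{S\not\ni j}\mathbb E\frac{w(S\cup\{j\})}{(|S|+1)Z}\le\frac\alpha M\sum_{j\notin W}\mathbb E\sum_{S\not\ni j}\frac{w(S)}{Z_j}\le\alpha.\tag{4}$$

For (b) and (c), assume the messages are distinct. This fails with probability at most $\binom K2/M$.

**Part (b).** It suffices to show $\mathbb P(|W\setminus\hat W|=t)\le p_t$. Let $\mathcal F$ be generated by $z$ and the transmitted codewords. Fix $T\subseteq W$ of size $t$, and put $S=W\setminus T$ and $s=K-t$.

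The lists that miss exactly $T$ are the sets $S\cup B$ with $B\cap W=\emptyset$. Each $c(B)$ is rotation-invariant and independent of $\mathcal F$. By Lemma 1,
$$\mathbb E\Big[\sum_Bw(S\cup B)\,\Big|\,\mathcal F\Big]\le w(S)\sum_{j\ge0}\frac{M^j}{j!}\,\frac{(s+j)!}{s!}\Big(\frac\alpha M\Big)^j=\frac{w(S)}{(1-\alpha)^{s+1}}=e^{\gamma_t}w(S).$$
Both $w(W)$ and $w(\emptyset)$ are $\mathcal F$-measurable lower bounds on $Z$. Hence
$$\mathbb P(W\setminus\hat W=T\mid\mathcal F)\le\min\Big\{1,\ e^{\gamma_t}\frac{w(S)}{w(W)},\ e^{\gamma_t}\frac{w(S)}{w(\emptyset)}\Big\},$$
where
$$\frac{w(S)}{w(W)}=\frac{s!}{K!}\Big(\frac M\alpha\Big)^t\Big(\frac{\|z\|}{\|z+c(T)\|}\Big)^{N-2},\qquad \frac{w(S)}{w(\emptyset)}=s!\Big(\frac\alpha M\Big)^s\Big(\frac{\|y\|}{\|z+c(T)\|}\Big)^{N-2}.$$

The first ratio involves $t$ codewords and the second involves $K$. Replacing these by unconditioned Gaussian vectors costs a factor of at most $\kappa^{-t}$ or $\kappa^{-K}$, respectively. By Lemma 2 and the symmetry of $\tau$, the logarithms of the two ratios are then distributed as $\psi_q(\tau)-F_t$ and $\psi_q(\tau)+F_K-F_t$, with the values of $q$ shown in (2). Summing over $T$ proves the claim.

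**Part (c).** In (4), treat the terms with $S=W$ separately. We have
$$\frac{w(W\cup\{j\})}Z\le\min\Big\{1,\ \frac\nu M\Big(\frac{\|z\|}{\|z-c_j\|}\Big)^{N-2}\Big\},$$
so by Lemma 2 these terms total at most $g/(K+1)$. For each $j$, the remaining terms total at most
$$\frac\alpha M\,\mathbb E\Big[1-\frac{w(W)}{Z_j}\Big]\le\frac\alpha M\,\mathbb P(\hat W\ne W).$$
A list that strictly contains $W$ has false-alarm fraction at least $1/(K+1)$. Thus $\mathbb P(\hat W\ne W)\le\sum_tp_t+(K+1)P_{\rm FA}$, and
$$P_{\rm FA}\le\frac g{K+1}+\alpha\sum_tp_t+\nu P_{\rm FA}.$$
Rearranging finishes the proof. ∎

**Two-level weights.** In (1), replace $\alpha^{|S|}$ by $\prod_{i\le|S|}\alpha_i$, where $\alpha_i=\alpha_0<1$ for $i\le\ell$ and $\alpha_i=\alpha\le\alpha_0$ for $i>\ell$. For $K>\ell$, parts (b) and (c) hold with three changes:

1. In $F_t$, the term $t\ln(M/\alpha)$ becomes $\sum_{i=K-t+1}^K\ln(M/\alpha_i)$.
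2. The quantity $\gamma_t$ is computed with $\alpha_0$.
3. The term $\sum_{t\ge K-\ell}p_t$ is added to (c).

The proof of (b) is unchanged, using $\alpha_i\le\alpha_0$ in the sum over $B$. The proof of (c) bounds the contribution to $P_{\rm FA}$ from lists of size greater than $\ell$. Every other list misses at least $K-\ell$ messages.

**Lemma 3 (closed form).** Let $q,D>0$ and $0<x\le D/\sqrt{Nq}$. Put $A=(N-2)/\sqrt{N/q+x^2}$. If $A>(1+1/N)x$, then
$$G(q,D)\le\frac{(1+x^2/N)^{-(N-1)/2}}{\sqrt{2\pi}}\left[\frac{N(1+e^{-2Ax})}{(N-1)x}+\frac1{A-(1+1/N)x}\right].$$

*Proof.* Since $\psi_q(x)\le x\sqrt{Nq}\le D$, we may replace $D$ by $\psi_q(x)$. The density of $\tau$ is $f(s)=C_N(1+s^2/N)^{-(N+1)/2}$, with $C_N\le(2\pi)^{-1/2}$.

On $[-x,x]$ we have $\psi_q'\ge A$ and $-(\ln f)'\le(1+1/N)x$. This interval therefore contributes at most $f(x)/(A-(1+1/N)x)$. Its complement contributes at most $(1+e^{-2Ax})\mathbb P(\tau>x)$. Finally,
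$$\mathbb P(\tau>x)\le\int_x^\infty\frac sxf(s)\,ds=\frac{C_NN}{(N-1)x}(1+x^2/N)^{-(N-1)/2}.\qquad∎$$

## 4. Proof of Theorem 2

Consider a test between two unit-covariance Gaussian laws whose means are at most $\sqrt{2nP}$ apart. By the Neyman–Pearson lemma, its error probabilities satisfy
$$e_1\ge Q\big(\sqrt{2nP}-Q^{-1}(e_0)\big).\tag{5}$$
The right side is convex and decreasing in $e_0$. So (5) also holds for the average errors of any family of such tests.

Let $m_j$ be the number of users sending message $j$. These counts are independent $\text{Poisson}(\lambda/M)$ variables. Put $V_j=1/(1+|W\setminus\{j\}|)$ and $v=\mathbb EV_j$. Since $\sum_{j\in W}V_j=\mathbf 1\{W\ne\emptyset\}$ and $V_j$ is independent of $m_j$, we have $\lambda v\ge1-e^{-\lambda}$.

Given $U$ and $(m_i)_{i\ne j}$, test $m_j=0$ against $m_j=1$ by declaring $m_j=1$ on
$$A_j=\{j\in\hat W,\ |\hat W|\le b/V_j\}.$$
On $A_j$ we have $V_j\le b/|\hat W|$, so
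$$\sum_j\mathbb E[V_j;\,A_j,\ m_j=0]\le bP_{\rm FA}.$$
If $m_j=1$, then $V_j=1/|W|$. If moreover $A_j$ fails, then either $j$ is missed or $|\hat W|>b|W|$. In the latter case the false-alarm fraction exceeds $1-1/b$. Hence
$$\sum_j\mathbb E[V_j;\,A_j^c,\ m_j=1]\le P_{\rm MD}+\frac b{b-1}P_{\rm FA}.$$

Average the tests over $j$ and the conditioning variables, with weights $V_j/(Mv)$. Since $\mathbb P(m_j=0)=e^{-\lambda/M}$ and $\mathbb P(m_j=1)=(\lambda/M)e^{-\lambda/M}$, the average errors are at most $\delta_0$ and $\delta_1$. Apply (5). ∎

## 5. Proof of Theorem 3

Fix a small $\eta>0$. By (3), $\mathbb P(|K-\lambda|>\eta\lambda)$ decays faster than every power of $M$. Collisions have probability at most $M^{-1+o(1)}$. Both events are negligible compared with the targets. Also $n/L^2\to\infty$.

### Achievability in (i)

Let $\beta$ exceed the claimed limit, fix $\mathcal E>\beta$, and take $nP'=\beta L$. Then $\kappa=1-e^{-\Omega(n)}$, so $\kappa^{-K}\to1$.

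Put $\theta=1+\phi-\mu$. The inequality $\sqrt\beta>\sqrt{1+\phi}+\sqrt\mu$ implies
$$\beta>\theta,\qquad\frac{(\beta-\theta)^2}{4\beta}>\mu,\qquad\frac{(\beta+\theta)^2}{4\beta}>1+\phi .\tag{6}$$
Indeed, the last two are equalities at the threshold, and their left sides increase for $\beta>\theta$.

Use the two-level weights with
$$\alpha_0=\frac1{4\lambda},\qquad\alpha=\alpha_0M^{\mu-\phi},\qquad\ell=\lfloor(1-2\eta)\lambda\rfloor .$$
For $\phi=\mu$ this is exactly (1). When $|K-\lambda|\le\eta\lambda$, we have $\gamma_t\le1$, $\nu\le1/2$ and $\eta\lambda\le K-\ell\le4\eta\lambda$. Uniformly in $t$,
$$\frac{F_t-\gamma_t}{tL}\ge\beta\,\frac{\ln(1+tP')}{tP'}-1-(\theta-1)\min\Big\{1,\frac{4\eta\lambda}t\Big\}-o(1).$$

For $t\le\sqrt\eta\,\lambda$, the right side is at least $\beta-\theta-O(\sqrt\eta)$. For larger $t\le K$, it is at least $\ln(1+\beta R)/R-1-O(\sqrt\eta)$, because $\ln(1+u)/u$ decreases. For small $\eta$, both exceed a positive constant.

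In the first branch of (2), $Nq\asymp tL$ and $tL=O(N)$. Apply Lemma 3 with $x$ equal to a small constant times $\sqrt{tL}$, so that $A\ge3x$. Since $\binom Kt\le M^{o(1)t}$, there is $\delta>0$ such that, for all large $M$,
$$p_t\le M^{-\delta t}\qquad(1\le t\le K).\tag{7}$$

For fixed $t$ we have $F_t\sim t(\beta-\theta)L$ and $Nq\sim2t\beta L$. Take $x=D/\sqrt{Nq}$ in Lemma 3. Then $x/A\to(\beta-\theta)/(2\beta)<1$, so
$$p_t\le M^{-t(\beta-\theta)^2/(4\beta)+o(1)}.$$
Use this for $t$ up to a large constant and (7) beyond it. By (6), $\sum_tp_t=o(M^{-\mu})$.

In the same way, with $x/A\to(\beta+\theta)/(2\beta)<1$,
$$g\le M^{1-(\beta+\theta)^2/(4\beta)+o(1)}=o(M^{-\phi}).$$
Finally, $\alpha\sum_tp_t=o(M^{-\phi})$, and $\sum_{t\ge K-\ell}p_t$ is negligible by (7). Parts (b) and (c) give both targets.

### Achievability in (ii)

In Polyanskiy's bound [1, Theorem 1], in the complex form given in [2], take $\rho_1=1$ and Chernoff parameter $1/(1+\rho)$. Apart from negligible collision and power-violation terms, the probability of $t$ errors is at most
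$$K^tM^{\rho t}\Big(1+\frac{tP'}{1+\rho}\Big)^{-n\rho},\qquad0\le\rho\le1 .$$
Let $nP'=\beta L$ with $\beta$ above the claimed limit. Since $\ln(1+\beta R)>R$, a small $\rho$ gives a bound $M^{-\delta t}$ for all $t\le K$. For fixed $t$, the choice $\rho=\sqrt\mu$ gives the exponent $t\rho(\beta/(1+\rho)-1)>t\mu$. Sum as before.

### The sum-rate converse in (i) and (ii)

Allow the receiver to know $K$. Let $\hat W'=\hat W$ if $|\hat W|\le4\lambda$, and $\hat W'=\emptyset$ otherwise. When $K\le2\lambda$, a discarded list has false-alarm fraction at least $1/2$. The targets therefore imply $\mathbb E|W\cap\hat W'|=(1-o(1))\lambda$.

Apply the Donsker–Varadhan inequality to $f=|W\cap\hat W'|\ln(M/\lambda)$. Each message lies in $W$ independently with probability at most $\lambda/M$. So under the product of the marginals, $\mathbb Ee^f\le2^{4\lambda}$. It follows that
$$I(W;\hat W')\ge(1-o(1))\lambda L .$$

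Given $U$, the transmitted sum is compound Poisson, and its covariance has trace at most $\lambda NP$. Hence
$$I(W;\hat W')\le I(W;y\mid U)+H(K)\le n\ln(1+\lambda P)+O(\ln\lambda).$$
Together these give $\liminf\mathcal E\ge(e^R-1)/R$.

### The single-user converses

For (i), apply Theorem 2 with $b=2$. Then $\delta_0\le M^{-1-\phi+o(1)}$ and, because $\phi\ge\mu$, $\delta_1\le M^{-\mu+o(1)}$. Since $Q^{-1}(M^{-a})\sim\sqrt{2aL}$, we get $\liminf\sqrt{\mathcal E}\ge\sqrt{1+\phi}+\sqrt\mu$.

For (ii), fix a value $K\in[1,2\lambda]$ at which $P_{\rm MD}+P_{\rm FA}\le3M^{-\mu}$. At this value, $\mathbb P(w_1\notin\hat W')=O(\lambda M^{-\mu})$. Condition on $U$ and the other messages. Use the event $\{j\in\hat W'\}$ to test "user 1 sends zero" against "user 1 sends $c_j$", giving the decoder the same value of $K$ in both cases. The averaged errors are at most $4\lambda/M$ and $O(\lambda M^{-\mu})$. By (5), $\liminf\sqrt{\mathcal E}\ge1+\sqrt\mu$.

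### Part (iii)

Suppose the bound of [2,3] meets the targets along a subsequence with $\mathcal E\le\beta<4$. That bound dominates the ensemble-average errors of its decoder. A wrong list with $K\le2\lambda$ has one of its two error fractions at least $1/(2\lambda+1)$. Thus $\mathbb P(\hat W=W)\to1$.

The bound also contains the probabilities of collisions and power violations as additive terms. Up to total variation $o(1)$, we may therefore assume distinct messages and untruncated $\mathcal N(0,P'I_N)$ codewords, with $P'<P$.

The largest allowed list size is a function $k(y)$ of $y$ alone. The laws of $y$ with $K$ and with $K+1$ users are at total variation distance $O(\sqrt NP')=O(L/\sqrt n)=o(1)$. The Poisson law is also at distance $o(1)$ from its shift by one. Hence
$$\mathbb P(k(y)=K)\le\mathbb P(k(y)=K-1)+o(1),$$
and so $\mathbb P(k(y)=K)\le\frac12+o(1)$.

If $\hat W=W$ and $k(y)\ne K$, then lists of size $K+1$ were allowed. In that case no $j\notin W$ satisfies $\|z-c_j\|<\|z\|$. We show that such a $j$ exists with probability tending to one.

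Choose $\beta<\beta'<4$ and put $x=\sqrt{\beta'L/2}$. Condition on a typical $z$, so $\|z\|^2=(1+o(1))N$. Write $c_j=\sqrt{P'}(\xi z/\|z\|+\xi_\perp)$ with $\xi_\perp\perp z$. If $\xi\in[x,x+1]$ and $\|\xi_\perp\|^2\le N$, then
$$\frac{2\langle z,c_j\rangle}{\|c_j\|^2}\ge(1-o(1))\frac{2x}{\sqrt{NP'}}\ge(1-o(1))\sqrt{\beta'/\beta}>1 ,$$
so $\|z-c_j\|<\|z\|$. These events are conditionally independent over $j\notin W$, and each has probability $M^{-\beta'/4+o(1)}\gg1/M$. One of them occurs with probability tending to one.

Therefore $\mathbb P(\hat W=W)\le\frac12+o(1)$, a contradiction. ∎

## 6. The numerical values

In every row take $\alpha=\epsilon$, so Theorem 1(a) settles the false-alarm constraint. We bound $G$ by Lemma 3 with $x=D/\sqrt{Nq}$. The figures below are evaluations of explicit finite sums, rounded upward. Collisions contribute less than $10^{-33}$.

The first branch of (2) can be written as
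$$p_t'=\kappa^{-t}\,\mathbb E\min\Big\{\binom Kt,\ \frac{(M/\alpha)^t\,Y_t}{t!\,(1-\alpha)^{K-t+1}}\Big\},\tag{8}$$
where $Y_t=(1+tP')^{1-n}e^{\psi_q(\tau)}$, with $q=tP'/(1+tP')$, does not depend on $K$. In particular, $p_t'/K$ is nondecreasing in $K$ for $K\ge1/\alpha$.

### The rows with $\lambda=50$

For a Poisson variable of mean $a\ge50$,
$$\mathbb E[1/K;K\ge1]\le a^{-1}+a^{-2}+8a^{-3}\le1.025/a .$$
Put $\lambda'=\lambda/(1-\alpha)$. With expectations restricted to $K\ge1$,
$$\mathbb E\Big[\frac1K\binom Kt\Big]\le\frac{\lambda^{t-1}}{t!},\qquad\mathbb E\frac{(1-\alpha)^{-K}}K\le\frac{1.025\,e^{\alpha\lambda'}}{\lambda'}.$$
By (8) and the concavity of the minimum, $\mathbb E[p_t/K]\le u_t$, where
$$u_t=\frac{\lambda^{t-1}}{t!\,\kappa^t}\,G\Big(\frac{tP'}{1+tP'},\ (n-1)\ln(1+tP')-t\ln\frac M{\alpha\lambda'}-\alpha\lambda'-0.03\Big).$$
In both rows take $P=1.01P'$, for which $\kappa>0.916$.

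**Target $10^{-3}$.** Take $P'=0.00775$, so $E_b/N_0<0.70$ dB, and $t_0=0$. For $t=1,2,3$, the values of $x$ are approximately $3.283$, $4.617$, $5.621$. The corresponding terms $tu_t$ are below $7.5\cdot10^{-4}$, $1.51\cdot10^{-4}$ and $2\cdot10^{-5}$. The terms with $4\le t\le90$ total less than $3\cdot10^{-6}$, and $\mathbb P(K>90)<2\cdot10^{-6}$. Hence $P_{\rm MD}<9.3\cdot10^{-4}$.

**Target $10^{-1}$.** Take $P'=0.00667$, so $E_b/N_0<0.05$ dB, and $t_0=4$. For $t=5,\dots,10$, the values of $10^3u_t$ are below $3.81$, $1.94$, $0.94$, $0.44$, $0.20$, $0.09$. The full sum satisfies $\sum_{t=5}^{80}(t-4)u_t<0.0145$, and $\mathbb P(K>80)<0.0004$. Hence
$$P_{\rm MD}<4(0.0205)+0.0145+0.0004<0.097 .$$

### The row with $\lambda=300$

Take $P'=0.0103$ and $P=1.025P'$. Then $E_b/N_0<2.00$ dB and $\kappa>0.9997$. Use $t_0=0$ and split the average of $\sum_t(t/K)p_t$ as follows.

| Range | Bound used | Contribution below |
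|---|---|---|
| $K<10$ or $K>324$ | Probability of this range | 0.0805 |
| $t\le240$, $10\le K\le324$ | First branch at $K=324$; the term $t=1$ dominates, with $x>3.90$ | 0.0001 |
| $t>240$, $K\le295$ | First branch at $K=295$; the largest terms, near $t=276$, are below $4\cdot10^{-5}$ | 0.0004 |
| $240<t<K$, $296\le K\le324$ | Second branch; $t=K-1$ dominates, with $x>4.24$; each sum is below $0.007$, and this range of $K$ has probability below $0.53$ | 0.004 |
| $t=K$, $296\le K\le324$ | First branch, with $x>1.33$; $\sum_Kp_K'<0.33$, and each $K$ has probability below $0.024$ | 0.008 |

The total is at most $0.093<0.1$.
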